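\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Li}{\mathcal L}
\begin{document}

\title{Optimal squeezed bath for the generation of superposition states\\ in an anharmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generation of a Schr\"odinger cat of amplitude $\alpha$ in a damped Kerr medium is optimized over Markovian baths with arbitrary time-dependent squeezing. Let $\kappa$ be the initial photon loss rate times the generation time. For $\kappa$ below an absolute constant, the highest fidelity and a bath attaining it are given explicitly, up to $O(\kappa^2/\alpha)$, with no restriction on the squeezing. To leading order, the gain over the vacuum bath is $0.12\,\kappa/\alpha$. For every $\kappa$, the highest fidelity tends to the vacuum value $e^{-\kappa}$ as $\alpha\to\infty$, provided the time-averaged occupation of the bath is $o(\alpha^2)$. At fixed occupation $N$, squeezed and thermal baths give the same limit $e^{-(2N+1)\kappa}$.

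\medskip\noindent PACS number: 42.50.Dv
\end{abstract}
\maketitle

\section{Introduction}

How large a quantum superposition can be prepared in the presence of dissipation is a long-standing question. A standard test case is the scheme of Yurke and Stoler \cite{ys}, in which a Kerr medium turns a coherent state into a superposition of two coherent states of opposite phase. The scheme has been realized in a superconducting cavity \cite{kirch}. Its fragility is known from the exact solutions for vacuum and thermal baths \cite{mh,dm}, and its macroscopic limit under photon loss has recently been analyzed by Raza \emph{et al.} \cite{raza}.

Squeezing the environment was proposed as a remedy by Mecozzi and Tombesi \cite{mt} and by Kennedy and Walls \cite{kw}. For a state which has already been prepared, the method is well understood. Serafini \emph{et al.} \cite{ser} have optimized the squeezing for cat states, Nougmanov \cite{noug} has treated other non-Gaussian states, and the protection has been observed by squeezing the state itself \cite{lej,pan}. Munro and Reid \cite{mr} and Teh, Drummond and Reid \cite{teh} have found that a squeezed bath also benefits the cats formed in a parametric oscillator. For the Kerr scheme, D'Ariano, Fortunato and Tombesi \cite{dft} have integrated the master equation numerically, and have argued that a squeezed bath generates superpositions better than a thermal one. They have also noticed that the Kerr rotation makes a fixed squeezing direction inefficient, and have suggested that the bath should follow the phase of the state.

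These studies either optimize the protection of a given state, or follow the generation numerically for selected baths. Optimal time-dependent squeezing is known for the relaxation of Gaussian states \cite{cmg}. To our knowledge, however, it is not known how much can be gained during the Kerr evolution when the strength and direction of the squeezing vary freely. We address this problem with error bounds that are uniform in the amplitude. The advantage over a thermal bath argued for in Ref.~\cite{dft} does exist at finite amplitude, but as far as the fidelity is concerned it vanishes in the macroscopic limit.

The plan of the paper is as follows. Section~\ref{model} sets up the master equation and recalls the undamped evolution. In Sec.~\ref{results} we compute the fidelity for bounded squeezing (Theorem~1), find the optimum over all baths in the high-fidelity regime (Theorem~2), and bound the purity for arbitrarily strong decoherence (Theorem~3). Section~\ref{concl} discusses the results and their limits.

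\section{The model and the master equation}
\label{model}

A mode with Hamiltonian $\omega\hat n+\Omega\hat n^2$, where $\hat n=a^\dagger a$, is linearly coupled with damping constant $\gamma$ to a broadband squeezed reservoir. We use the time $\theta=2\Omega t$ and set $g=\gamma/\Omega\le1$. In the frame rotating at $\omega$, the master equation of Ref.~\cite{dft} reads
\begin{align}
\frac{d\rho}{d\theta}&=-\frac i2[\hat n^2,\rho]+g\,\D\rho ,\label{meq}\\
\D\rho&=(N+1)\bigl(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\bigr)
+N\bigl(a^\dagger\rho a-\tfrac12\{aa^\dagger,\rho\}\bigr)
+\frac M2[a^\dagger,[a^\dagger,\rho]]+\frac{M^*}2[a,[a,\rho]].\label{diss}
\end{align}
By a \emph{bath} we mean any pair of piecewise continuous functions $N(\theta)\ge0$ and $M(\theta)=|M|e^{i\psi}$ with $|M|^2\le N(N+1)$. This includes thermal, squeezed, detuned and pulsed reservoirs. We write $w=2N+1$, so that the constraint becomes $w^2-4|M|^2\ge1$.

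The initial state is the coherent state $|\alpha\rangle$. Its phase can be absorbed in $\psi$, so we take $\alpha>0$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

For a real function $\varphi$, Eq.~(\ref{meq}) gives
\begin{align}
\frac{d}{d\theta}\langle\varphi(\hat n)\rangle={}&
g\bigl\langle (N+1)\hat n[\varphi(\hat n-1)-\varphi(\hat n)]
+N(\hat n+1)[\varphi(\hat n+1)-\varphi(\hat n)]\bigr\rangle\nonumber\\
&+g\re M^*\bigl\langle[\varphi(\hat n+2)-2\varphi(\hat n+1)+\varphi(\hat n)]\,a^2\bigr\rangle .\label{num}
\end{align}
For $\varphi(n)=(n+1)^k$, the right side is at most $C_kgw\langle\varphi\rangle$. A Lindblad generator with this property, polynomial in $a,a^\dagger$ and with continuous coefficients, generates a positive trace-preserving evolution which keeps all moments of $\hat n$ finite \cite{gmr}. This justifies the manipulations of unbounded operators below.

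For operators we use the Hilbert--Schmidt product $(X,Y)=\Tr X^\dagger Y$ and its norm. Quadratures have the form $x=(e^{i\zeta}a+e^{-i\zeta}a^\dagger)/\sqrt2$. If $x_\pm$ are those along the principal axes of the bath, then
\begin{equation}
\D=-\V+\K+\tfrac12,\qquad
\V\rho=\tfrac12\sum_\pm\lambda_\pm[x_\pm,[x_\pm,\rho]],\qquad
\K\rho=\tfrac12(a\rho a^\dagger-a^\dagger\rho a),\label{split}
\end{equation}
where $\lambda_\pm=w/2\pm|M|>0$. The map $\V$ is positive semidefinite and $\K$ is anti-self-adjoint. Every operator solution $X$ of Eq.~(\ref{meq}) therefore obeys
\begin{equation}
\frac{d}{d\theta}\|X\|^2=g\|X\|^2-2g(X,\V X)\le g\|X\|^2 .\label{norm}
\end{equation}

Without damping, the state is $|\phi_\theta\rangle=e^{-i\theta\hat n^2/2}|\alpha\rangle$. At $\theta=\pi$ it is the cat $(e^{-i\pi/4}|\alpha\rangle+e^{i\pi/4}|-\alpha\rangle)/\sqrt2$. The Heisenberg operator is $a_\theta=e^{-i\theta(\hat n+1/2)}a$, which gives the well-known moments \cite{mil}
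\[
\langle a\rangle=\alpha e^{-i\theta/2}\exp[\alpha^2(e^{-i\theta}-1)],\qquad
\langle a^2\rangle=\alpha^2e^{-2i\theta}\exp[\alpha^2(e^{-2i\theta}-1)].
\]
Let $m=\langle\hat n\rangle-|\langle a\rangle|^2$ and $s=\langle a^2\rangle-\langle a\rangle^2$ be the fluctuations in this undamped state. With $A=2\alpha^2(1-\cos\theta)$, $A'=2\alpha^2\sin^2\theta$ and $\chi=\theta-A\sin\theta$, one has
\begin{equation}
m=\alpha^2(1-e^{-A}),\qquad
|s|^2=\alpha^4\bigl[(e^{-A}-e^{-A'})^2+4e^{-A-A'}\sin^2(\chi/2)\bigr].\label{ms}
\end{equation}
In particular $|s|\le\alpha^2(e^{-A}+e^{-A'})$, and hence
\begin{equation}
\int_0^\pi(\alpha^2-m+|s|)\,d\theta\le C\alpha .\label{coll}
\end{equation}
The quadrature variances range from $V=m+\frac12-|s|$ to $m+\frac12+|s|$. The geometric mean of these extremes is
\begin{equation}
\nu=\sqrt{(m+\tfrac12)^2-|s|^2}\ \ge\ \tfrac12 .\label{nu}
\end{equation}

We judge the damped state by its fidelity $F=\langle\phi_\theta|\rho|\phi_\theta\rangle$ and its purity $P=\|\rho\|^2\ge F^2$. In the theorems both are evaluated at $\theta=\pi$. The decoherence is measured by
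\[
\kappa=\pi g\alpha^2=\pi\gamma\alpha^2/\Omega .
\]
For the vacuum bath, keeping only the term with no photon loss gives
\begin{equation}
F_{\rm vac}\ge|\langle\alpha|e^{-\pi g\hat n/2}|\alpha\rangle|^2
=\exp[-2\alpha^2(1-e^{-\pi g/2})]\ge e^{-\kappa}.\label{vac}
\end{equation}

\section{Analytical results}
\label{results}

\subsection{Squeezed and thermal baths}

In this subsection and the next we assume $\alpha\ge1$ and work in the interaction picture of the Kerr term. The generator $\Li_\theta$ is then $g\D$ with $a$ replaced by $a_\theta$. By Eq.~(\ref{norm}), its propagator $\Phi(\theta_2,\theta_1)$ has norm at most $e^{\pi/2}$ on $[0,\pi]$.

Put $\sigma=|\alpha\rangle\langle\alpha|$, so that $F=(\sigma,\rho)$, and define
\begin{equation}
v=(\sigma,\V\sigma)=\sum_\pm\lambda_\pm\operatorname{Var}_{\phi_\theta}x_\pm
=w(m+\tfrac12)-2\re M^*s,\qquad
f(\theta)=\exp\Bigl[-g\int_0^\theta(v-\tfrac12)\Bigr].\label{v}
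\end{equation}
The quantity $g(v-\frac12)$ is the usual instantaneous decoherence rate of a pure state \cite{zhp}. Minimizing over $w^2-4|M|^2\ge1$ gives $v\ge\nu$, with equality for the maximally squeezed bath
\begin{equation}
N+\frac12=\frac{m+1/2}{2\nu},\qquad M=\frac{s}{2\nu}.\label{opt}
\end{equation}
In particular $f$ is nonincreasing. Matching the bath to the state at one instant is the idea behind Refs.~\cite{kw,ser,noug}. Our task is to control the whole evolution, during which the bath also changes the state.

Write
\[
\Li_\theta\sigma=-g(v-\tfrac12)\sigma+Y(\theta),\qquad
\Li_\theta^\dagger\sigma=-g(v-\tfrac12)\sigma+Y'(\theta),
\]
where $Y$ and $Y'$ are orthogonal to $\sigma$. Then $\rho-f\sigma$ solves the master equation with source $fY$, while $dF/d\theta=-g(v-\frac12)F+(Y',\rho-f\sigma)$. Integration gives the exact relations
\begin{align}
\rho(\theta)-f(\theta)\sigma&=\int_0^\theta f(\theta_1)\,\Phi(\theta,\theta_1)Y(\theta_1)\,d\theta_1,\label{du1}\\
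F(\theta)-f(\theta)&=\iint_{0<\theta_1<\theta_2<\theta}
\frac{f(\theta)f(\theta_1)}{f(\theta_2)}
\bigl(Y'(\theta_2),\Phi(\theta_2,\theta_1)Y(\theta_1)\bigr)\,d\theta_1d\theta_2 .\label{du2}
\end{align}
The double integral is small because photons exchanged at different times leave the mode in nearly orthogonal states.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $J\subset[0,\pi]$ be an interval, let $w\le\bar w$ on a measurable set $G\subset J$, and put $\Lambda=\bar w\kappa$. At $\theta=\pi$, the part of Eq.~(\ref{du2}) with $\theta_1,\theta_2\in G$ has modulus at most}
\[
\frac{C\Lambda^2}{\alpha}\Bigl(1+g\alpha^2\int_Jw\Bigr)^2 .
\]

\noindent\emph{Proof.} Let $h=1+\hat n/\alpha^2$ and $(X,Y)_*=(hXh,hYh)$. Each term of Eq.~(\ref{diss}) is quadratic in $a,a^\dagger$, so
\begin{equation}
\|\Li_\theta X\|+\|\Li_\theta^\dagger X\|\le Cgw\alpha^2\|X\|_* .\label{Lb}
\end{equation}
For $k=1,2$, the operators $a_\theta^k$ and $a_\theta^{\dagger k}$ map $|\alpha\rangle$ to $\alpha^k|\alpha e^{\mp ik\theta}\rangle$, up to a phase and an error $\xi$ with $\|h\xi\|\le C\alpha^{k-1}$. Also $\|h(\hat n-\alpha^2)|\alpha\rangle\|\le C\alpha$. Once these approximations are inserted in $Y$, the remaining multiple of $\sigma$ has coefficient $g(v-\frac12-N-w\alpha^2)$, and
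\begin{equation}
|v-\tfrac12-N-w\alpha^2|\le w(\alpha^2-m+|s|).\label{vb}
\end{equation}
It follows that both $Y$ and $Y'$ have the form
\[
g\alpha^2\sum_{p,q}c_{pq}(\theta)\,|\alpha e^{ip\theta}\rangle\langle\alpha e^{iq\theta}|+Y_{\rm rem},
\qquad \|Y_{\rm rem}\|_*\le Cgw(\alpha+\alpha^2-m+|s|).
\]
Here $(p,q)$ runs over the eight pairs $(\pm1,\pm1)$, $(\pm2,0)$, $(0,\pm2)$, and $|c_{pq}|\le w$. By Eq.~(\ref{coll}), $\int_G\|Y_{\rm rem}\|_*\le C\Lambda/\alpha$.

For $|\beta|=|\beta'|=\alpha$ one has $|\langle\beta|h^2|\beta'\rangle|\le Ce^{-|\beta-\beta'|^2/2}$. Every pair has $p\ne0$ or $q\ne0$. The overlap of two of the above dyads, integrated over the time in one of them, is thus at most $C/\alpha$. Consequently
\begin{equation}
\iint_{G\times G}\bigl|(Y(\theta_2),Y(\theta_1))_*\bigr|\le C\Lambda^2/\alpha .\label{orth}
\end{equation}
The same bound holds with either factor replaced by $Y'$, and for the unweighted product. Therefore
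\[
Z(\tau)=\int_{G\cap[0,\tau]}fY,\qquad Z'(\tau)=\int_{G\cap[\tau,\pi]}\frac{f(\pi)}{f}\,Y'
\]
satisfy $\|Z\|_*,\|Z'\|_*\le C\Lambda/\sqrt\alpha$.

Now insert in Eq.~(\ref{du2}) the identity
\[
\Phi(\theta_2,\theta_1)=1+\int_{\theta_1}^{\theta_2}\Li_\tau\,d\tau
+\iint_{\theta_1<\tau<\tau'<\theta_2}\Li_{\tau'}\Phi(\tau',\tau)\Li_\tau\,d\tau\,d\tau' .
\]
The first term is bounded by Eq.~(\ref{orth}). The other two give
\[
\int_J\bigl(Z'(\tau),\Li_\tau Z(\tau)\bigr)d\tau+
\iint_{\tau<\tau'\ {\rm in}\ J}\bigl(\Li^\dagger_{\tau'}Z'(\tau'),\Phi(\tau',\tau)\Li_\tau Z(\tau)\bigr)d\tau\,d\tau' ,
\]
and Eq.~(\ref{Lb}) completes the proof. \hfill$\square$

\medskip
Taking $G=J=[0,\pi]$ gives the first statement below. The second follows from Eqs.~(\ref{vb}) and (\ref{coll}).

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\alpha\ge1$, let $2N+1\le\bar w$ at all times, and put $\Lambda=\bar w\kappa$. For every admissible $M(\theta)$,}
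\begin{equation}
|F-f(\pi)|\le\frac{C\Lambda^2(1+\Lambda)^2}{\alpha},\qquad
\Bigl|F-\exp\Bigl[-\frac\kappa\pi\int_0^\pi(2N+1)\,d\theta\Bigr]\Bigr|\le\frac{C(\Lambda+\Lambda^4)}{\alpha}.\label{th1}
\end{equation}

We can now compare the two stationary baths of Ref.~\cite{dft}. Substituting $z=e^{-i\theta}$ in the undamped moments gives $\int_0^\pi\langle a^2\rangle d\theta=0$ and $\int_0^\pi s\,d\theta=\frac i2(1-e^{-4\alpha^2})$. At equal constant $N$ and fixed $\alpha$, therefore,
\begin{equation}
F_{\rm squeezed}-F_{\rm thermal}=g|M|(1-e^{-4\alpha^2})\sin\psi+O(g^2).\label{stat}
\end{equation}
A suitably oriented squeezed bath is better than the thermal one. Its advantage does not grow with $\alpha$, whereas the decoherence grows as $\alpha^2$. For $\alpha\to\infty$ at fixed $\kappa$ and $N$, both fidelities tend to $e^{-(2N+1)\kappa}$, even if $M$ is modulated at will.

\subsection{The optimal bath}

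To optimize over all baths, we must exclude that very strong squeezing drags the state towards a better protected one at little cost in purity, as a Zeno effect might. The following property of the undamped state does this.

\medskip\noindent\textbf{Lemma 2.} \emph{For $\alpha\ge1$ and $0\le\theta\le\pi$, the central moments of every quadrature in the state $|\phi_\theta\rangle$ satisfy $\mu_4\le C\mu_2^2$.}

\medskip\noindent\emph{Proof.} We always have $\mu_4\le C\alpha^4$ and $\mu_2\ge V\ge\nu^2/(2m+1)\ge1/(8\alpha^2+4)$. We may thus assume that $\alpha$ exceeds any fixed constant. We shall also use $\mu_4\le16\langle(x-x_0)^4\rangle$, valid for every real $x_0$.

(i) Let $\theta\le\pi/2$, so that $A\le A'\le2A$. If $A\ge2$, then $V\ge\alpha^2(1-3e^{-A})\ge\alpha^2/2$ and the claim follows.

(ii) Let $\theta\le\pi/2$ and $A<2$. Put $u=\alpha\theta$ and $r=u+\alpha u^2$. Then $cu^2\le A\le u^2\le C$ and $m\ge c\alpha^2u^2$. Since $|\chi|\le\theta$, we have $4\alpha^2\sin^2(\chi/2)\le A$, and Eq.~(\ref{ms}) gives
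\[
|s|^2\le e^{-2A}m^2+\alpha^2Ae^{-A}\le e^{-2A}m^2+m .
\]
Hence $\nu^2\ge(1-e^{-2A})m^2+\frac14\ge cA(m+1)^2$, so that
\begin{equation}
\mu_2\ge cA(m+1)\ge cr^2.\label{low}
\end{equation}

Next set $b=a-\alpha$ and $z=\hat n-\alpha^2=\alpha(b+b^\dagger)+b^\dagger b$. Up to a phase, $a_\theta$ equals
\[
e^{-i\theta z}(\alpha+b)=\alpha+b-i\alpha u(b+b^\dagger)+R,\qquad
R=\alpha(e^{-i\theta z}-1+i\theta z)+(e^{-i\theta z}-1)b-iu\,b^\dagger b .
\]
In the norms $\|\xi\|_k=\|(1+b^\dagger b)^k\xi\|$ one has $\|z\xi\|_k\le C_k\alpha\|\xi\|_{k+1}$. For $|\tau|\le\theta$, the unitary $e^{-i\tau z}$ acts on $b$ as a rotation and a displacement of size at most $u$, so it is uniformly bounded in each of these norms. Taylor's formula with integral remainder then gives
\[
\|R\xi\|_k+\|R^\dagger\xi\|_k\le C_k\,r\,\|\xi\|_{k+2}.
\]
Every Heisenberg quadrature is therefore of the form $x_0+\beta b+\beta^*b^\dagger+R'$, where $x_0$ is real and $R'$ obeys the same bound.

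Since $|\alpha\rangle$ is the vacuum of $b$, we obtain $\mu_4\le C(|\beta|+r)^4$. Projecting on $b^\dagger|\alpha\rangle$ gives $\mu_2^{1/2}\ge|\beta|-Cr$. Together with Eq.~(\ref{low}), this yields $|\beta|+r\le C\mu_2^{1/2}$, and the claim follows.

(iii) Let $\theta\ge\pi/2$. Then $|\phi_\theta\rangle=e^{-i\pi\hat n^2/2}|\phi_{\theta-\pi}\rangle$. The unitary is a function of the parity, so it commutes with $x^2$ and $x^4$. Moreover, $|\phi_{\theta-\pi}\rangle$ is the complex conjugate of $|\phi_{\pi-\theta}\rangle$ in the number basis. Cases (i) and (ii) thus imply $\langle x^4\rangle\le C\langle x^2\rangle^2$. For large $\alpha$ we have $\langle x\rangle^2\le2\alpha^2e^{-2\alpha^2}\le V$, whence $\langle x^2\rangle\le2\mu_2$. \hfill$\square$

\medskip\noindent\textbf{Theorem 2.} \emph{There is an absolute constant $\kappa_0>0$ such that, for all $\alpha\ge1$ and $\kappa\le\kappa_0$, the supremum $F_{\rm opt}$ of the fidelity over all baths satisfies}
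\begin{equation}
|F_{\rm opt}-f_*|\le\frac{C\kappa^2}{\alpha},\qquad
f_*=\exp\Bigl[-\frac\gamma\Omega\int_0^\pi\bigl(\nu-\tfrac12\bigr)d\theta\Bigr].\label{th2}
\end{equation}
\emph{The bath (\ref{opt}) attains $f_*$ to the same accuracy.}

\medskip\noindent\emph{Proof.} For a quadrature, $\|[x,[x,\sigma]]\|\le2\mu_4^{1/2}+2\mu_2$, so Lemma~2 gives $\|\V\sigma\|\le Cv$. Since $\|\K\sigma\|\le C\alpha^2$, we have for every bath
\begin{equation}
\|Y\|+\|Y'\|\le Cg(v+\alpha^2).\label{Yb}
\end{equation}
Let $d(\theta)=g\int_0^\theta v$. Equations~(\ref{du1}) and (\ref{du2}) give $\|\rho-f\sigma\|\le C(d+\kappa)$ and $|F-f|\le C(d+\kappa)^2$. At every time, therefore,
\[
P=f^2+2f(F-f)+\|\rho-f\sigma\|^2\le e^{-2d+\kappa}+C(d+\kappa)^2 .
\]
Suppose that $d$ reaches $3\kappa$ at some time. By Eq.~(\ref{norm}), the purity can afterwards grow at most by the factor $e^{\pi g}\le e^\kappa$. For small $\kappa_0$ this gives $F(\pi)^2\le e^{-4\kappa}+C\kappa^2<e^{-2\kappa}$, so by Eq.~(\ref{vac}) the bath is worse than the vacuum.

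We may thus assume $d(\pi)\le3\kappa$. Put $D=g\int_0^\pi(v-\nu)$, which lies in $[0,3\kappa]$. For small $\kappa_0$,
\begin{equation}
f(\pi)=f_*e^{-D}\le f_*-D/2 .\label{fD}
\end{equation}
Let $J$ be the interval, possibly empty, on which $\alpha\sin\theta\ge3/2$. Its complement in $[0,\pi]$ has measure at most $C/\alpha$. On $J$ we have $A\ge9/4$ and $A'\ge9/2$, so
\[
v\ge wV\ge w\alpha^2(1-2e^{-A}-e^{-A'})\ge w\alpha^2/2 .
\]
Hence $g\alpha^2\int_Jw\le6\kappa$. Let $G$ be the subset of $J$ on which $w\le6$. By Lemma~1, the pairs of times in $G$ contribute at most $C\kappa^2/\alpha$ to Eq.~(\ref{du2}).

For the other times we use $\nu\le\frac32\alpha^2$. On $J\setminus G$ we have $v\ge3\alpha^2\ge2\nu$, so $v+\alpha^2\le3(v-\nu)$. Outside $J$ we have $v+\alpha^2\le(v-\nu)+\frac52\alpha^2$. Thus
\[
g\int_{[0,\pi]\setminus G}(v+\alpha^2)\le C(D+\kappa/\alpha).
\]
By Eq.~(\ref{Yb}), the pairs with at least one time outside $G$ contribute at most $C\kappa(D+\kappa/\alpha)$. Altogether,
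\begin{equation}
|F-f(\pi)|\le C\kappa D+C\kappa^2/\alpha .\label{fin}
\end{equation}
If $C\kappa_0\le1/2$, Eqs.~(\ref{fD}) and (\ref{fin}) give $F\le f_*+C\kappa^2/\alpha$. The bath (\ref{opt}) is continuous and has $D=0$ and $d(\pi)\le\frac32\kappa$. For it, Eq.~(\ref{fin}) gives the matching lower bound. \hfill$\square$

\medskip
By Theorem~1, $F_{\rm vac}$ is given to the same accuracy by Eq.~(\ref{th2}) with $\nu$ replaced by $m+\frac12$. The gain is thus governed by the integral of $m+\frac12-\nu$, which lies between $0$ and $|s|$. We put $\theta=u/\alpha$ near the initial time and $\theta=\pi-u/\alpha$ near the final one. Equation~(\ref{ms}) and dominated convergence then give
\begin{align}
F_{\rm opt}-F_{\rm vac}&=\frac\kappa\alpha\bigl[c_0+o(1)+O(\kappa)\bigr]\qquad(\alpha\to\infty),\label{gain}\\
c_0&=\frac1\pi\int_0^\infty\Bigl[(1-e^{-u^2})\bigl(1-\sqrt{1-e^{-2u^2}}\bigr)+1-\sqrt{1-e^{-4u^2}}\Bigr]du .\nonumber
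\end{align}
Expanding the square roots and integrating term by term, one finds $c_0\simeq0.12$.

\subsection{Strong decoherence}

For large $\kappa$ the state is far from the undamped one, and the preceding argument fails. We bound the purity instead, in terms of the integrated noise
\begin{equation}
\varepsilon=g\int_0^\pi w\,d\theta=\frac{(2\bar N+1)\kappa}{\alpha^2},\label{eps}
\end{equation}
where $\bar N$ is the time average of $N$. No bound is placed on the peak squeezing.

\medskip\noindent\textbf{Theorem 3.} \emph{For every $\alpha>0$ and every bath,}
\begin{equation}
F^2\le P\le e^{-2\kappa}+C\varepsilon^{1/7}.\label{th3}
\end{equation}

The proof compares the damped and free evolutions on short time windows, a strategy familiar from the theory of mixing flows \cite{ckrz}. We return to the picture of Eq.~(\ref{meq}), and $\langle\cdot\rangle$ now refers to the damped state.

\medskip\noindent\emph{Proof.} We may assume $\varepsilon\le1/2$. Put $\eta=\varepsilon^{1/3}$ and $\ell=\eta\alpha$, and note that $\pi g\le\varepsilon$ and $\kappa\le\varepsilon\alpha^2=\eta\ell^2$. If $\ell<1$, then $\kappa<\eta$ and the claim follows from $P\le1$. So let $\ell\ge1$, which means $1/\alpha\le\eta$.

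\emph{Step 1: the photon distribution $p_n=\rho_{nn}$ stays broad.} Equation~(\ref{num}) gives $d\langle\hat n\rangle/d\theta=g(N-\langle\hat n\rangle)$, so $\langle\hat n\rangle\le2\alpha^2$. Apply the same equation to $\varphi(e^{g\theta}\hat n)$ and expand the differences to second order. The explicit time dependence cancels the drift proportional to $\hat n\varphi'$. For the $M$ term we use $|\rho_{jl}|\le\sqrt{p_jp_l}$. The result is
\begin{equation}
\bigl|\langle\varphi(e^{g\theta}\hat n)\rangle_\theta-\langle\varphi(\hat n)\rangle_0\bigr|
\le C\varepsilon\bigl(\sup|\varphi'|+\alpha^2\sup|\varphi''|\bigr).\label{test}
\end{equation}

The initial Poisson probabilities are at most $C/\alpha$. Let $I$ be an interval of length at most $4\ell$, and take for $\varphi$ a smooth bump of scale $\ell$ which equals one on $e^{g\theta}I$. Then
\begin{equation}
\sum_{n\in I}p_n\le C\Bigl(\frac\ell\alpha+\frac\varepsilon\ell+\frac{\varepsilon\alpha^2}{\ell^2}\Bigr)\le C\eta .\label{broad}
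\end{equation}
Taking instead $\varphi(y)=[\alpha^2+(y-\alpha^2)^2]^{1/2}$ gives
\begin{equation}
\langle|\hat n-\alpha^2|\rangle\le C(\alpha+\varepsilon\alpha^2)\le C\eta\alpha^2 .\label{ring}
\end{equation}

\emph{Step 2: the rate of purity loss.} Let $E=\sum_n|n\rangle\langle n+1|$, so that $a=E\sqrt{\hat n}$ and $a^\dagger=E^\dagger\sqrt{\hat n+1}$. Equation~(\ref{ring}) implies $\|[a,\rho]-\alpha[E,\rho]\|\le C\eta^{1/2}\alpha$. Define
\[
q_1=\Tr(\rho E\rho E^\dagger),\qquad q_2=\Tr(\rho E^2\rho),\qquad q_3=\Tr(\rho E\rho E).
\]
Direct expansion gives
\begin{gather*}
(\rho,\V\rho)=\tfrac w2\|[a,\rho]\|^2-\re M^*([a^\dagger,\rho],[a,\rho]),\\
\|[E,\rho]\|^2=2P-2q_1-(\rho^2)_{00},\qquad ([E^\dagger,\rho],[E,\rho])=2q_2-2q_3 .
\end{gather*}
Since $2|M|\le w$ and $(\rho^2)_{00}\le p_0\le C\eta$, we obtain
\begin{equation}
(\rho,\V\rho)\ge w\alpha^2(P-Q),\qquad Q=|q_1|+|q_2|+|q_3|+C\eta^{1/2}.\label{rate}
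\end{equation}

\emph{Step 3: over short times the $q_i$ evolve almost freely.} Divide $[0,\pi]$ into equal windows of length $\delta\in[1/(2\ell),1/\ell]$. Each $q_i$ has the form $q=(\rho,B\rho)$, with $B\rho=U\rho U'$ and $(U,U')=(E,E^\dagger)$, $(E^2,1)$ or $(E,E)$. Let $B_\tau$, $U_\tau$, $U'_\tau$ be obtained by replacing $E$ with its freely evolved version $E_\tau=e^{-i\tau(\hat n+1/2)}E$. Then $\|B_\tau\|\le1$.

The commutators of $a$ or $a^\dagger$ with $E_\tau$ or $E_\tau^\dagger$ are weighted shifts in the number basis. Their weights are at most $1+\tau\sqrt{n+2}$, as one checks on $|n\rangle$. Write $X=[x,\cdot\,]$ for a quadrature $x$. We have
\begin{gather*}
[X,B_\tau]\rho=[x,U_\tau]\rho U'_\tau+U_\tau\rho[x,U'_\tau],\\
a(B_\tau\rho)a^\dagger-B_\tau(a\rho a^\dagger)=[a,U_\tau]\rho U'_\tau a^\dagger+U_\tau a\rho[U'_\tau,a^\dagger],
\end{gather*}
and similarly with $a$ and $a^\dagger$ exchanged. We use $\|S\rho T^\dagger\|^2\le\langle S^\dagger S\rangle\langle T^\dagger T\rangle$ and $\delta\alpha\le1/\eta$. For $0\le\tau\le\delta$ this gives
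\[
\|[X,B_\tau]\rho\|\le C/\eta,\qquad \|[\K,B_\tau]\rho\|\le C\alpha/\eta .
\]
Since $X$ is self-adjoint,
\[
|(X^2\rho,B_\tau\rho)|\le\|X\rho\|^2+\|X\rho\|\,\|[X,B_\tau]\rho\|\le\tfrac32\|X\rho\|^2+C\eta^{-2}.
\]
The same estimates hold for $B_\tau^\dagger$.

Let $\theta=\theta_0+\tau$ lie in the window that starts at $\theta_0$. When $(\rho(\theta'),B_{\theta-\theta'}\rho(\theta'))$ is differentiated with respect to $\theta'\in[\theta_0,\theta]$, the Kerr terms cancel. By Eq.~(\ref{split}), the remaining terms have modulus at most $g[3(\rho,\V\rho)+Cw\eta^{-2}+C\alpha/\eta]$. Define $q^0(\tau)=(\rho(\theta_0),B_\tau\rho(\theta_0))$. Integrating, and using $\varepsilon\eta^{-2}=\eta$, we find
\begin{equation}
|q(\theta_0+\tau)-q^0(\tau)|\le3g\int_{\rm window}(\rho,\V\rho)+C\eta .\label{win}
\end{equation}
By Eq.~(\ref{norm}), the quantities $g\int_{\rm window}(\rho,\V\rho)$ add up to at most $(1+\pi g)/2\le1$.

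\emph{Step 4: the free $q_i$ are small on average.} In the number basis, the three functions $q^0$ are
\[
\sum_{j,l}\rho_{lj}\rho_{j+1,l+1}e^{-i\tau(j-l)},\qquad
\sum_{j,l}\rho_{lj}\rho_{j+2,l}e^{-i\tau(2j+2)},\qquad
\sum_{j,l}\rho_{l+1,j}\rho_{j+1,l}e^{-i\tau(j+l+1)}.
\]
The terms are bounded by $\sqrt{p_jp_{j+1}}\sqrt{p_lp_{l+1}}$ in the first and third sums, and by $p_l\sqrt{p_jp_{j+2}}$ in the second. Thus $q^0=\sum_kc_ke^{-ik\tau}$ with $\sum_k|c_k|\le1$. At fixed $l$, confining $k$ to an interval of length $2/\delta$ confines $j$ to an interval of length at most $4\ell$. By Eq.~(\ref{broad}), the sum of $|c_k|$ over such an interval is at most $C\eta$.

We now argue as in Gallagher's mean-value lemma \cite{gal}. The function $[\sin(\tau/2\delta)/(\tau/2\delta)]^2$ exceeds $1/2$ on $[0,\delta]$. Its Fourier transform is bounded by $2\pi\delta$ and vanishes outside $[-1/\delta,1/\delta]$. Hence
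\[
\int_0^\delta|q^0|^2d\tau\le4\pi\delta\sum_{|k-k'|\le1/\delta}|c_k||c_{k'}|\le C\delta\eta .
\]
We apply the Cauchy--Schwarz inequality and Eq.~(\ref{win}), and sum over the windows. This gives
\begin{equation}
\int_0^\pi Q\,d\theta\le C(\eta^{1/2}+1/\ell).\label{Q}
\end{equation}

\emph{Step 5: integration.} Let $L=\min\{\kappa,\ln(1/\varepsilon)\}$. Since $w\ge1$ and $(\rho,\V\rho)\ge0$, Eq.~(\ref{rate}) implies $g(\rho,\V\rho)\ge(L/\pi)(P-Q)$, whatever the sign of $P-Q$. By Eq.~(\ref{norm}), $dP/d\theta\le gP-(2L/\pi)(P-Q)$. With Eq.~(\ref{Q}) this yields
\[
P(\pi)\le e^{\pi g}\bigl[e^{-2L}+CL(\eta^{1/2}+1/\ell)\bigr].
\]
Finally, $e^{-2L}\le e^{-2\kappa}+\varepsilon^2$, and $L\le\eta\ell^2$ gives $L/\ell\le(L\eta)^{1/2}$. Therefore $P(\pi)\le e^{-2\kappa}+C\varepsilon^{1/6}\ln(1/\varepsilon)$, which implies Eq.~(\ref{th3}). \hfill$\square$

\medskip
Together with Eq.~(\ref{vac}), Theorem~3 determines the macroscopic limit. At any fixed $\kappa$, the best fidelity among baths with $\bar N=o(\alpha^2)$ tends to $e^{-\kappa}$. The overlap with any pure state is at most $\sqrt P$, so nothing is gained by choosing a rotated, displaced or squeezed cat as the target.

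The bound is uniform in $\alpha$. Hence, for $\gamma/\Omega\to0$ and $\bar N=o(\Omega/\gamma)$, the largest cat that can be generated with a prescribed fidelity $F_0\in(0,1)$ has
\begin{equation}
\alpha^2_{\max}=[1+o(1)]\,\frac{\Omega}{\pi\gamma}\ln\frac1{F_0},\label{size}
\end{equation}
and the vacuum bath already achieves this size.

\section{Summary and conclusions}
\label{concl}

We have optimized the Kerr generation of superposition states over time-dependent squeezed baths. In the high-fidelity regime, Eqs.~(\ref{opt}) and (\ref{th2}) give the optimal bath and its fidelity up to $O(\kappa^2/\alpha)$, with no constraint on the squeezing. The comparison of squeezed and thermal baths made numerically in Ref.~\cite{dft} takes the analytic form of Eqs.~(\ref{th1}) and (\ref{stat}).

Storing a cat and generating it thus respond very differently to squeezing. A finished cat has one narrow quadrature, which the bath can exploit. During the generation, the quadrature fluctuations are nearly isotropic except in two intervals of length $O(1/\alpha)$, at the beginning and at the end. These intervals account for the whole gain (\ref{gain}). Within the ranges of Theorems~2 and 3, the isotropic squeezing envisaged in Ref.~\cite{dft} cannot be imitated by modulating an ordinary squeezed bath.

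Some limitations should be stated. The constants $C$ and $\kappa_0$ have not been evaluated, and the exponent $1/7$ is not claimed to be sharp. The optimum remains undetermined when $\kappa>\kappa_0$ and, at the same time, $\varepsilon$ is not small. The parameters of Ref.~\cite{dft} correspond to $\kappa\simeq2.8$ and $\varepsilon\simeq19$, and our estimates neither explain nor contradict the strongly mixed two-peak states reported there. Finally, coherent or parametric driving, measurement feedback and reservoirs with memory lie outside Eq.~(\ref{meq}), and the bound (\ref{size}) does not apply to them.

\begin{thebibliography}{99}
\bibitem{ys} B. Yurke and D. Stoler, Phys. Rev. Lett. \textbf{57}, 13 (1986).
\bibitem{kirch} G. Kirchmair \emph{et al.}, Nature \textbf{495}, 205 (2013).
\bibitem{mh} G. J. Milburn and C. A. Holmes, Phys. Rev. Lett. \textbf{56}, 2237 (1986).
\bibitem{dm} D. J. Daniel and G. J. Milburn, Phys. Rev. A \textbf{39}, 4628 (1989).
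\bibitem{raza} M. Raza, J. B. DeBrota, A. Shlosberg, N. Lordi, and I. H. Deutsch, arXiv:2602.05223.
\bibitem{mt} A. Mecozzi and P. Tombesi, Phys. Rev. Lett. \textbf{58}, 1055 (1987).
\bibitem{kw} T. A. B. Kennedy and D. F. Walls, Phys. Rev. A \textbf{37}, 152 (1988).
\bibitem{ser} A. Serafini, S. De Siena, F. Illuminati, and M. G. A. Paris, J. Opt. B \textbf{6}, S591 (2004); arXiv:quant-ph/0310005.
\bibitem{noug} B. Nougmanov, arXiv:2509.21180.
\bibitem{lej} H. Le Jeannic, A. Cavaill\`es, K. Huang, R. Filip, and J. Laurat, Phys. Rev. Lett. \textbf{120}, 073603 (2018).
\bibitem{pan} X. Pan \emph{et al.}, Phys. Rev. X \textbf{13}, 021004 (2023).
\bibitem{mr} W. J. Munro and M. D. Reid, Phys. Rev. A \textbf{52}, 2388 (1995).
\bibitem{teh} R. Y. Teh, P. D. Drummond, and M. D. Reid, Phys. Rev. Research \textbf{2}, 043387 (2020); arXiv:2006.12725.
\bibitem{dft} G. M. D'Ariano, M. Fortunato, and P. Tombesi, Quantum Semiclass. Opt. \textbf{7}, 933 (1995); arXiv:cond-mat/9407121.
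\bibitem{cmg} A. Carlini, A. Mari, and V. Giovannetti, Phys. Rev. A \textbf{90}, 052324 (2014); arXiv:1409.7342.
\bibitem{gmr} P. Gondolf, T. M\"obus, and C. Rouz\'e, Quantum \textbf{8}, 1551 (2024); arXiv:2307.13801.
\bibitem{mil} G. J. Milburn, Phys. Rev. A \textbf{33}, 674 (1986).
\bibitem{zhp} W. H. Zurek, S. Habib, and J. P. Paz, Phys. Rev. Lett. \textbf{70}, 1187 (1993).
\bibitem{ckrz} P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlato\v s, Ann. of Math. \textbf{168}, 643 (2008).
\bibitem{gal} P. X. Gallagher, Invent. Math. \textbf{11}, 329 (1970).
\end{thebibliography}
\end{document}
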